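\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\res}{\operatorname{res}\nolimits}
\newcommand{\cok}{\operatorname{cok}\nolimits}
\newcommand{\inj}{\operatorname{inj}\nolimits}
\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iso}{\stackrel{_\sim}{\rightarrow}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cv}{{\mathcal V}}
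\renewcommand{\tilde}[1]{\widetilde{#1}}

\begin{document}
\title[A direct construction of the stratifying functor]{A direct construction
of the stratifying functor\\ for graded quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Keller--Scherotzke, the strata of the affine graded quiver
varieties of an acyclic quiver $Q$ are the fibers of a $\delta$-functor $\Phi$
from the finite-dimensional modules over the singular Nakajima category to the
derived category of $Q$. We give a short proof, which is the same for Dynkin
and non Dynkin quivers. We lift Happel's embedding to a functor from the
regular Nakajima category to the category of complexes, using each frozen
vertex to store a homotopy for one mesh relation. Totalization then gives a
triangle functor. Up to a shift, its composition with the intermediate
extension is $\Phi$.
\end{abstract}

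\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver without oriented cycles and $\cd_Q$ the bounded
derived category of its path algebra. The affine graded quiver varieties
$\cm_0(w)$ go back to Nakajima \cite{Nakajima01} in the Dynkin case and to Qin
\cite{Qin14} and Kimura--Qin \cite{KimuraQin14} in general. Each of them
carries a natural finite stratification. For Dynkin quivers and special
weights $w$, Hernandez--Leclerc \cite{HL15} identified the strata with orbits
of representations of $Q$. Leclerc--Plamondon \cite{LP13} reached more weights
by using the repetitive algebra, and they interpreted the points of $\cm_0(w)$
as modules over what is now called the singular Nakajima category $\cs$.
The main theorem of Keller--Scherotzke, Theorem~2.7 of \cite{KS16}, covers all
$Q$ and all $w$. It provides a canonical $\delta$-functor
\[
\Phi: \mod\cs \to \cd_Q
\]
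whose fibers on $\cm_0(w)$, at the level of isomorphism classes, are the
strata. For applications, we refer to Fujita \cite{Fujita22} and
Contu--Yang \cite{ContuYang26}.

The proof in \cite{KS16} has three main parts:
\begin{itemize}
\item[1)] the functor is obtained from a representability theorem for the
cokernel of the morphism between the two Kan extensions of a module;
\item[2)] for non Dynkin quivers, its exactness is deduced from resolutions
of the simple $\cs$-modules and an argument with effaceable functors;
\item[3)] for Dynkin quivers, it is shown that $\cs$ is weakly Gorenstein and
that its stable category of Gorenstein projective modules is equivalent to
$\cd_Q$; this gives a second functor, which is a $\delta$-functor and is then
compared with the first.
\end{itemize}
Scherotzke \cite{Scherotzke} has extended the theory to generalized quiver
varieties, and Canesin \cite{Canesin26} has extended the method of 3) to tensor
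product varieties. We are not aware of another proof of the theorem itself.

In this article, we replace all three parts with one elementary construction.
Happel's embedding $H$ represents the repetition quiver $\Z Q$ in $\cd_Q$. If
we choose chain maps for the arrows, the mesh relations hold only up to
homotopy. Now the regular Nakajima category $\cR$ has one additional vertex in
each mesh, and a homotopy amounts to a factorization through a contractible
complex. We put this complex at the additional vertex and obtain a
representation of $\cR$ in complexes where the relations hold strictly. By
totalization, it yields a triangle functor, which we apply to the intermediate
extension of an $\cs$-module. The exactness properties of $\Phi$ are then
formal, and its values can be read off from an injective coresolution of length
one. Apart from textbook homological algebra, the only result we use without
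proof is Happel's theorem.

Let us indicate what we owe to earlier work. The three lemmas of
section~\ref{s:modules} are elementary and occur, in essence, in sections~3
and~4 of \cite{KS16}, as does the final count of multiplicities. We include
full proofs. Resolutions of length one for intermediate extensions are also
used by Cerulli Irelli--Feigin--Reineke \cite{CFR13} and
Crawley-Boevey--Sauter \cite{CBS17}. Our lift of $H$ is a strict relative of
the coherent Auslander--Reiten diagrams of Groth--\v{S}\v{t}ov\'{\i}\v{c}ek
\cite{GS16} and S\'anchez \cite{Sanchez25}. A triangle functor analogous to
ours is implicit in the work of Fan--Wu \cite{FanWu26} on graded Higgs
categories, where it comes from Calabi--Yau completions, dg quotients and a
Beilinson-type theorem. Our contribution is the mesh-by-mesh construction of
section~\ref{ss:lift} and the observation that the theorem follows from it.

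The statements are collected in section~\ref{s:results} and the proof occupies
sections~\ref{s:modules} and~\ref{s:functor}. In section~\ref{s:choices}, we
check that the result does not depend on our choices and that our functor is
the one of \cite{KS16}. The other theorems of \cite{KS16}, such as the
description of the Gorenstein projective $\cs$-modules, are neither used nor
reproved.

\section{Notation and main results} \label{s:results}

\subsection{Happel's embedding} \label{ss:Happel}
We work over the field $k$ of complex numbers (the algebraic arguments are
valid over any field). The quiver $Q$ is finite and acyclic but need not be
connected. The {\em repetition quiver $\Z Q$} has vertex set $Q_0\times\Z$.
Each arrow $i\to j$ of $Q$ gives rise to arrows $(i,p)\to(j,p)$ and
$(j,p-1)\to(i,p)$ for all $p\in\Z$. Put $\tau(i,p)=(i,p-1)$. There is an evident
bijection $\beta\mapsto\bar\beta$ from the arrows $y\to x$ to the arrows
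$\tau x\to y$. The {\em mesh category $k(\Z Q)$} is the quotient of the
$k$-linear path category by the relators
\[
r_x=\sum_{\beta: y\to x}\beta\,\bar\beta \;:\; \tau x\to x .
\]

Let $\cc$ be the category whose objects are the bounded complexes of finitely
generated projective right $kQ$-modules and whose morphisms are the chain maps.
We identify $\cd_Q=\cd^b(\mod kQ)$ with the homotopy category of $\cc$. It is
a Krull--Schmidt category. We denote its suspension by $\Sigma$ and its Serre
functor by $\nu$, so that its Auslander--Reiten translation is $\Sigma^{-1}\nu$.
Let $P_i$ be the indecomposable projective module at the vertex $i$.

\begin{theorem}[Happel {\cite[4.6]{Happel87}, \cite[I.5]{Happel88}}]
\label{thm:Happel}
There is a fully faithful $k$-linear functor $H:k(\Z Q)\to\cd_Q$ such that
$H(i,0)=P_i$ and that, for each vertex $x$, the morphisms
\[
H(\tau x)\xrightarrow{(H\bar\beta)}\bigoplus_{\beta:y\to x}H(y)
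\xrightarrow{(H\beta)}H(x)
\]
are the first two morphisms of an Auslander--Reiten triangle.
\end{theorem}

The objects $H(x)$ are indecomposable and pairwise non isomorphic. If $i$ is an
isolated vertex of $Q$, we normalize $H$ by $H(i,p)=\Sigma^pP_i$. Let
$\cv\subset\cd_Q$ be the full subcategory of the objects isomorphic to finite
sums of objects $H(x)$. When $Q$ has no Dynkin component, we consider $\cv$, as
in \cite{KS16}, as an exact category whose conflations are the pairs of
morphisms which extend to triangles of $\cd_Q$.

\subsection{Nakajima categories} \label{ss:Nakajima}
Let $\Z\tilde Q$ be obtained from $\Z Q$ by adjoining, for each vertex $x$, a
{\em frozen vertex $\sigma x$} and two arrows
\[
\tau x\xrightarrow{a_x}\sigma x\xrightarrow{b_x}x .
\]
This is the repetition quiver of the framed quiver of $Q$. It has no oriented
cycles and only finitely many paths between two given vertices. {\em The letter
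$x$ will always denote a non frozen vertex}, and sums over arrows $y\to x$ are
taken in $\Z\tilde Q$ unless we say otherwise. We put $\bar b_x=a_x$. The
{\em regular Nakajima category $\cR$} is the quotient of the $k$-linear path
category of $\Z\tilde Q$ by the relators
\[
\tilde r_x=r_x+b_xa_x .
\]
The {\em singular Nakajima category $\cs$} is its full subcategory on the
frozen vertices.

A {\em module} over $\cR$ or $\cs$ is a contravariant $k$-linear functor to
vector spaces. We write $\Mod$ for the category of all modules, $\mod$ for that
of the modules of finite total dimension and $\res:\Mod\cR\to\Mod\cs$ for the
restriction. With each vertex $u$ of $\Z\tilde Q$, one associates the simple
module $S_u$, the projective module $u^\wedge=\cR(?,u)$ and the injective
module $u^\vee=D\cR(u,?)$, where $D=\Hom_k(?,k)$. We have
$\Hom(u^\wedge,U)=U(u)$ and $\Hom(U,u^\vee)=DU(u)$. Each object of $\mod\cR$ is
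an iterated extension of modules $S_u$.

\subsection{The strata} \label{ss:strata}
A module $U\in\mod\cR$ is {\em stable} if $\Hom(S_x,U)=0$ for all $x$, that is,
if it has no non zero submodule with zero restriction. It is {\em co-stable} if
$\Hom(U,S_x)=0$ for all $x$, that is, if it is generated by its components at
the frozen vertices. It is {\em bistable} if both conditions hold. We write
dimension vectors of $\cR$-modules as pairs $(v,w)$, where $v$ records the non
frozen and $w$ the frozen vertices.

We use the description of the varieties given in sections~2.3 and~2.6 of
\cite{KS16}. Let $w$ be a finitely supported function from the frozen vertices
to $\N$. The points of the {\em affine graded quiver variety $\cm_0(w)$} are
the $\cs$-module structures on the family of spaces $k^{w(u)}$. The
{\em stratum} indexed by $v$ consists of those which are restrictions of
bistable $\cR$-modules of dimension vector $(v,w)$.

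Following \cite{Keller91}, a {\em $\delta$-functor} from an abelian to a
triangulated category is an additive functor $\Phi$ together with a morphism
$\Phi M''\to\Sigma\Phi M'$ for each exact sequence $0\to M'\to M\to M''\to 0$.
This morphism has to be natural in the sequence and to complete its image to a
triangle.

\begin{theorem}[Keller--Scherotzke; sections~\ref{ss:exactness}
and~\ref{ss:values}] \label{thm:main}
There is a canonical $\delta$-functor $\Phi:\mod\cs\to\cd_Q$ with the following
properties.
\begin{itemize}
\item[a)] We have $\Phi(S_{\sigma x})\cong H(x)$ for each vertex $x$ of $\Z Q$.
\item[b)] For points $M_1$ and $M_2$ of $\cm_0(w)$, we have
$\Phi(M_1)\cong\Phi(M_2)$ if and only if they belong to the same stratum.
\item[c)] The values of $\Phi$ lie in $\cv$. If $Q$ has no Dynkin component,
the functor $\Phi:\mod\cs\to\cv$ is exact.
\end{itemize}
\end{theorem}

By a) and c), the essential image of $\Phi$ is $\cv$. The meaning of
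`canonical' is made precise in Proposition~\ref{prop:canonical}.

\subsection{Description of $\Phi$ via a triangle functor} \label{ss:description}
Let $\inj\cR$ be the category of finite direct sums of modules $u^\vee$. The
covariant functor $u\mapsto u^\vee$ is fully faithful, so that each $k$-linear
functor from $\cR$ to an additive category extends to $\inj\cR$. The quotient
of $\cR$ by the identities of the frozen vertices is $k(\Z Q)$. Thus we may
view $H$ as a functor on $\cR$, or on $\inj\cR$, with
\[
H(x^\vee)=H(x)\quad\mbox{and}\quad H((\sigma x)^\vee)=0 .
\]
Let $\ck$ be the homotopy category of bounded complexes over $\inj\cR$. It
embeds fully faithfully into the derived category of $\Mod\cR$, and we identify
it with its essential image. In particular, short exact sequences of modules
belonging to $\ck$ naturally give triangles of $\ck$. By
Lemma~\ref{lemma:simples} below, $\ck$ contains $\mod\cR$.

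\begin{theorem}[section~\ref{ss:lift}] \label{thm:F}
There is a triangle functor $F:\ck\to\cd_Q$ whose restriction to $\inj\cR$ is
isomorphic to $H$ and which annihilates each $N\in\mod\cR$ with $\res N=0$.
\end{theorem}

The restriction functor has the right adjoint $K_R$ given by
\[
K_R(M)(u)=\Hom_\cs(\res u^\wedge,M),
\]
and we have $\res K_R(M)=M$ by the Yoneda lemma. The {\em intermediate
extension $K_{LR}(M)$} is the submodule of $K_R(M)$ generated by the frozen
components. (It is the image of the canonical morphism from the left Kan
extension, because the latter is generated by its frozen components.) For
$M\in\mod\cs$, it is finite-dimensional by Lemma~\ref{lemma:KLR}, and we define
\begin{equation}\label{eq:Phi}
\Phi(M)=\Sigma F(K_{LR}(M)).
\end{equation}

\begin{proposition}[section~\ref{s:choices}] \label{prop:canonical}
\begin{itemize}
\item[a)] There is an isomorphism, functorial in $M\in\mod\cs$,
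\[
K_R(M)/K_{LR}(M)\cong D\Hom_{\cd_Q}(\Phi(M),H(?)).
\]
\item[b)] Up to canonical isomorphism, the $\delta$-functor $\Phi$, including
its connecting morphisms, is independent of the choices made in the
construction of $F$.
\end{itemize}
\end{proposition}

Since $\Phi(M)$ lies in $\cv$, the formula in a) determines the functor $\Phi$.
It is the definition used in section~4.1 of \cite{KS16}, so that the two
functors agree. That paper also considers the quotients $\cs_C$ obtained by
annihilating certain frozen vertices. Their modules are particular
$\cs$-modules and their stratifying functors are restrictions of $\Phi$. Thus
Theorem~\ref{thm:main} covers them as well.

\section{Modules over the regular Nakajima category} \label{s:modules}

\subsection{The simple modules} The presentation of $\cR$ gives the following
resolutions and coresolutions.

\begin{lemma}\label{lemma:simples}
For each non frozen vertex $x$, the arrows of $\Z\tilde Q$ induce exact
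sequences
\begin{itemize}
\item[a)] $0\to(\tau x)^\wedge\to(\sigma x)^\wedge\to S_{\sigma x}\to0$,
\item[b)] $0\to(\tau x)^\wedge\to\bigoplus_{y\to x}y^\wedge\to x^\wedge
\to S_x\to0$,
\item[c)] $0\to S_{\sigma x}\to(\sigma x)^\vee\to x^\vee\to0$,
\item[d)] $0\to S_{\tau x}\to(\tau x)^\vee\to\bigoplus_{y\to x}y^\vee
\to x^\vee\to0$.
\end{itemize}
Each $U\in\mod\cR$ has a finite coresolution by objects of $\inj\cR$.
\end{lemma}

\begin{proof}
As for any quiver with relations, sorting the paths ending at a vertex $u$
according to their last arrow yields an exact sequence
\[
\bigoplus_{r:s\to u}s^\wedge\to\bigoplus_{y\to u}y^\wedge\to u^\wedge
\to S_u\to0 ,
\]
where $r$ runs through the defining relators ending at $u$. No relator and only
the arrow $a_x$ ends at $\sigma x$, whence a). For $u=x$, we obtain b): its
first map is injective because its component at $y=\sigma x$ is injective
by~a). The same argument for left modules, followed by $D$, gives c) and~d).
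The last claim follows from c), d) and the horseshoe lemma.
\end{proof}

\subsection{The intermediate extension} \label{ss:KLR}
If $\res N=0$, then $\Hom(N,K_R(M))$ vanishes by adjunction. So $K_R(M)$ has no
non zero submodule with zero restriction. Moreover, for each $\cR$-module $U$,
the unit
\[
\eta_U:U\to K_R(\res U)
\]
is bijective at the frozen vertices. It follows that $\ker(\eta_U)$ is the
largest submodule of $U$ with zero restriction.

\begin{lemma}\label{lemma:KLR}
For $M\in\mod\cs$, the module $K_{LR}(M)$ is finite-dimensional and bistable,
and its restriction is $M$. Up to isomorphism, it is the only module with these
properties.
\end{lemma}

\begin{proof}
The module $K_{LR}(M)$ is generated by the finite-dimensional space $M$. So its
value at $u$ is finite-dimensional and vanishes unless there is a path from $u$
to the support of $M$. By the formula for $K_R$, this value also vanishes
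unless there is a path from the support of $M$ to $u$. This leaves finitely
many vertices $u$. Clearly $K_{LR}(M)$ restricts to $M$. It is co-stable by
definition and stable as a submodule of $K_R(M)$. If $U$ is bistable with
restriction $M$, then $\eta_U$ is injective by stability, and its image is
$K_{LR}(M)$ by co-stability.
\end{proof}

\subsection{Coresolutions of bistable modules} For a function $v$ on the
vertices of $\Z Q$, put
\[
(C_qv)(x)=v(x)+v(\tau x)-\sum_{y\to x\text{ in }\Z Q}v(y).
\]
The linear map $C_q$ is injective on finitely supported functions. Indeed, if
$x$ is minimal in the support of $v$ for the order given by the paths of
$\Z\tilde Q$, then $(C_qv)(x)=v(x)\neq0$.

\begin{lemma}\label{lemma:bistable}
Let $U$ be bistable of dimension vector $(v,w)$. There is an exact sequence
\[
0\to U\to I^0\to I^1\to0
\]
with $I^0$ and $I^1$ in $\inj\cR$ such that, for each non frozen vertex $x$,
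the module $x^\vee$ does not occur in $I^0$ and occurs
$w(\sigma x)-(C_qv)(x)$ times in $I^1$.
\end{lemma}

\begin{proof}
Take a finite coresolution $I^\bullet$ as in Lemma~\ref{lemma:simples} and
split off contractible summands until no component $u^\vee\to u^\vee$ of the
differential is invertible. Then $\Hom(S_u,I^\bullet)$ has zero differential,
so that $u^\vee$ occurs $\dim\Ext^p(S_u,U)$ times in $I^p$.

By Lemma~\ref{lemma:simples}~a), we have $\Ext^p(S_{\sigma x},U)=0$ for
$p\geq2$. By part~b) of that lemma, the spaces $\Ext^p(S_x,U)$ are the
homologies of the complex
\[
U(x)\to\bigoplus_{y\to x}U(y)\to U(\tau x)
\]
placed in degrees $0$, $1$ and $2$. Its homology in degree $0$ is
$\Hom(S_x,U)$. By part~d), its homology in degree $2$ is dual to
$\Hom(U,S_{\tau x})$. Both vanish since $U$ is bistable. Hence $I^p=0$ for
$p\geq2$, the module $x^\vee$ does not occur in $I^0$, and its multiplicity in
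$I^1$ is the opposite of the Euler characteristic of the complex, namely
$w(\sigma x)-(C_qv)(x)$.
\end{proof}

\section{The stratifying functor} \label{s:functor}

\subsection{Lifting Happel's embedding} \label{ss:lift}
We prove Theorem~\ref{thm:F}.

{\em First step: There is a $k$-linear functor $T:\cR\to\cc$ whose composition
with $\cc\to\cd_Q$ is isomorphic to $H$ and such that, for each $x$, the total
complex of
\begin{equation}\label{eq:mesh}
T(\tau x)\to\bigoplus_{y\to x}T(y)\to T(x)
\end{equation}
is acyclic.}
For each vertex $x$ of $\Z Q$, let $T(x)$ be the complex $H(x)$. For each arrow
$\beta$ of $\Z Q$, choose a chain map $T\beta$ in the homotopy class $H\beta$.
Now fix $x$ and consider the chain maps
\[
X=T(\tau x)\xrightarrow{f=(T\bar\beta)}
E=\bigoplus_{\beta:y\to x\text{ in }\Z Q}T(y)
\xrightarrow{g=(T\beta)}T(x).
\]
Let $T(\sigma x)$ be the cone over the identity of $X$ and
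$Ta_x:X\to T(\sigma x)$ the inclusion. Define a complex $Y$ by the degreewise
split exact sequence
\begin{equation}\label{eq:cone}
0\to X\xrightarrow{\binom{f}{Ta_x}}E\oplus T(\sigma x)
\xrightarrow{(\iota,\,\kappa)}Y\to0 .
\end{equation}
Then $\iota:E\to Y$ identifies with the inclusion of $E$ into the cone over
$f$. By Theorem~\ref{thm:Happel}, the classes of $f$ and $g$ are the first two
morphisms of a triangle. So there is a homotopy equivalence
$\varphi:Y\to T(x)$ and a homotopy $s$ such that $g-\varphi\iota=ds+sd$. Since
$\iota$ is split injective in each degree, we have $s=s'\iota$ for a graded map
$s'$. After adding $ds'+s'd$ to $\varphi$, we may assume that $\varphi\iota=g$.
(If $x$ lies over an isolated vertex of $Q$, then $E=0$ and $Y=\Sigma X=T(x)$,
and we take $\varphi$ to be the identity.) We put
\[
Tb_x=\varphi\kappa:T(\sigma x)\to T(x).
\]
The vertex $\sigma x$ and the arrows $a_x$, $b_x$ belong to no other mesh. We
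can therefore make these definitions for all $x$ independently.

The relator $\tilde r_x$ is sent to
\[
gf+(Tb_x)(Ta_x)=\varphi\circ(\iota f+\kappa\,Ta_x)=0 ,
\]
so that $T$ is a functor on $\cR$. It induces $H$ because the complexes
$T(\sigma x)$ are contractible. By the exactness of (\ref{eq:cone}), the total
complex of (\ref{eq:mesh}) is quasi-isomorphic to that of $\varphi:Y\to T(x)$,
which is acyclic.

{\em Second step: The functor $F$.} Extend $T$ to $\inj\cR$. If we apply it to
a bounded complex $I^\bullet$ over $\inj\cR$, we obtain a bounded double
complex. Let $F(I^\bullet)$ be its total complex. This construction preserves
homotopies, shifts and mapping cones. So it defines a triangle functor
$F:\ck\to\cd_Q$, whose restriction to $\inj\cR$ identifies with $H$. By
Lemma~\ref{lemma:simples}~d), the object $F(S_{\tau x})$ is the total complex
of (\ref{eq:mesh}) and thus vanishes. Each $N\in\mod\cR$ with $\res N=0$ is an
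iterated extension of such simple modules, whence $F(N)=0$. \qed

\subsection{Exactness of $\Phi$} \label{ss:exactness}
We show that (\ref{eq:Phi}) defines a $\delta$-functor. Let
$0\to M'\to M\to M''\to0$ be exact in $\mod\cs$ and let $U'\to U\to U''$ be its
image under the additive functor $K_{LR}$. Since $\res$ is exact, the kernel of
$U'\to U$ and the cokernel of $U\to U''$ have zero restriction. They vanish
because $U'$ is stable and $U''$ is co-stable. Thus we have exact sequences
\[
0\to U'\to U\to U/U'\to0\quad\mbox{and}\quad 0\to N\to U/U'\to U''\to0 ,
\]
where $\res N=0$. By Theorem~\ref{thm:F}, the morphism $F(U/U')\to F(U'')$ is
invertible. So the first sequence yields a triangle
\[
F(U')\to F(U)\to F(U'')\xrightarrow{\partial}\Sigma F(U'),
\]
which is natural in the given sequence of $\cs$-modules. Hence $\Phi$, endowed
with the connecting morphisms $-\Sigma\partial$, is a $\delta$-functor.

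\subsection{The values of $\Phi$ and the strata} \label{ss:values}
We prove assertions a), b) and c) of Theorem~\ref{thm:main}. Let
$M\in\mod\cs$, let $(v,w)$ be the dimension vector of $U=K_{LR}(M)$ and let
$0\to U\to I^0\to I^1\to0$ be as in Lemma~\ref{lemma:bistable}. By applying
$F$, we get a triangle
\[
F(U)\to H(I^0)\to H(I^1)\to\Sigma F(U),
\]
in which $H(I^0)=0$. Thus its last morphism is an isomorphism
\begin{equation}\label{eq:HI}
H(I^1)\iso\Phi(M),
\end{equation}
and we find
\begin{equation}\label{eq:decomposition}
\Phi(M)\cong\bigoplus_{x}H(x)^{\,w(\sigma x)-(C_qv)(x)} .
\end{equation}

The $\cR$-module $S_{\sigma x}$ is bistable. So for $M=S_{\sigma x}$, we have
$v=0$, and (\ref{eq:decomposition}) gives a). The same formula shows that
$\Phi$ takes its values in $\cv$. By section~\ref{ss:exactness}, it sends short
exact sequences to pairs of morphisms which extend to triangles. This proves c).

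Finally, let $M_1$ and $M_2$ be points of $\cm_0(w)$ and let $(v_j,w)$ be the
dimension vector of $K_{LR}(M_j)$. By Lemma~\ref{lemma:KLR}, the point $M_j$
belongs to the stratum indexed by $v_j$ and to no other. By
(\ref{eq:decomposition}) and the Krull--Schmidt property, we have
$\Phi(M_1)\cong\Phi(M_2)$ if and only if $C_qv_1=C_qv_2$. Since $C_q$ is
injective, this means that $v_1=v_2$. This proves b). \qed

\medskip
For example, let $U$ be one-dimensional at the three vertices of the path
$\sigma\tau x\to\tau x\to\sigma x$ and zero elsewhere, with both arrows acting
by the identity. It is bistable, and $M=\res U$ is an extension of
$S_{\sigma x}$ by $S_{\sigma\tau x}$. By (\ref{eq:decomposition}), the object
$\Phi(M)$ is the middle term of the Auslander--Reiten triangle ending at $H(x)$.

\section{Independence of the choices} \label{s:choices}

\subsection{The underlying functor}
We prove part a) of Proposition~\ref{prop:canonical}, keeping the notation of
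section~\ref{ss:values}. The unit $\eta$ is a morphism from the exact sequence
$0\to U\to I^0\to I^1\to0$ to the exact sequence
\[
0\to K_R(M)\to K_R(\res I^0)\to K_R(\res I^1).
\]
For a frozen vertex $z$ and any vertex $u$, we have
\[
K_R(\res z^\vee)(u)=\Hom_\cs(\res u^\wedge,D\cs(z,?))=D\cR(z,u)=z^\vee(u).
\]
So $\eta_{I^0}$ is invertible, and the snake lemma gives an isomorphism
\[
\ker(\eta_{I^1})\iso\cok(\eta_U)=K_R(M)/K_{LR}(M).
\]
By section~\ref{ss:KLR}, the left hand side is the largest submodule of $I^1$
with zero restriction. In a module $u^\vee=D\cR(u,?)$, this submodule consists
of the linear forms which vanish on all morphisms factoring through frozen
vertices. Since $H$ is fully faithful on $k(\Z Q)$, it identifies with
$D\Hom(H(u),H(?))$, naturally in $u$. Using (\ref{eq:HI}), we obtain
\[
\ker(\eta_{I^1})\cong D\Hom(H(I^1),H(?))\cong D\Hom(\Phi(M),H(?)).
\]
All these isomorphisms commute with morphisms of coresolutions. Since each
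morphism of $\cs$-modules gives rise to such a morphism, their composition is
functorial in $M$. \qed

\subsection{The connecting morphisms}
We prove part b) of Proposition~\ref{prop:canonical}. Let $T$ and $T'$ be two
functors obtained as in section~\ref{ss:lift} and $F$, $F'$ the associated
triangle functors. It is enough to find an isomorphism of triangle functors
$F\iso F'$ which induces the identity of $H$ on $\inj\cR$. Indeed, it yields an
isomorphism of $\delta$-functors $\Phi\iso\Phi'$ compatible with
(\ref{eq:HI}), and there is at most one such isomorphism.

The functors $T$ and $T'$ agree on objects. For each arrow $\beta$ of
$\Z\tilde Q$, choose a homotopy $h_\beta$ with
$T'\beta-T\beta=dh_\beta+h_\beta d$. Over the isolated vertices of $Q$, where
$T=T'$, take $h_\beta=0$. Let $Z(u)=T(u)\oplus T(u)\oplus\Sigma T(u)$ be the
cylinder over $T(u)$. Its differential and chain maps $Z\beta$ are given by
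\[
\begin{pmatrix} d&0&1\\ 0&d&-1\\ 0&0&-d\end{pmatrix}
\quad\mbox{and}\quad
Z\beta=\begin{pmatrix} T'\beta&0&h_\beta\\ 0&T\beta&0\\ 0&0&T\beta\end{pmatrix}.
\]
The only entry of $Z(\tilde r_x)$ which may be non zero is the upper right one.
It is a chain map $c_x:\Sigma T(\tau x)\to T(x)$.

Write $x=(i,p)$. If $i$ is isolated, then $c_x=0$. Otherwise, we have
\[
\Hom_{\cd_Q}(\Sigma H(\tau x),H(x))\cong\Hom_{kQ}(\nu P_i,P_i)=0 .
\]
Indeed, since $kQ$ is hereditary, a non zero morphism from the indecomposable
injective $\nu P_i$ to $P_i$ would be invertible, and a comparison of supports
would show that $i$ is isolated. So $c_x$ is null-homotopic and therefore equals
$c\circ\Sigma(Ta_x)$ for a chain map $c:\Sigma T(\sigma x)\to T(x)$. If we
replace $h_{b_x}$ with $h_{b_x}-c$, then $Z(\tilde r_x)$ becomes zero and the
other relators are unaffected.

After doing this for all $x$, we have a functor $Z:\cR\to\cc$. The inclusions of
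the first two summands are morphisms of functors $T'\to Z\leftarrow T$. At each
vertex, they are homotopy equivalences and homotopic to each other. By
totalization, they give the required isomorphism of triangle functors. \qed

\end{document}
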